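# Measuring the Hall coefficient of strongly correlated systems without magnetic flux in quantum simulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear density response has been proposed as a probe of the carrier sign in cold-atom simulators, based on numerical agreement with the Hall effect on small ladders. Here we prove that on-site potentials and density snapshots determine the Hall response itself, in magnitude as well as sign. After two crossed superlattices are switched on, a ratio of three density imbalances approaches the high-frequency Hall coefficient of the Fermi–Hubbard model at any interaction, doping and temperature. The error is independent of system size. We derive a corresponding sum rule for arbitrary hopping, and show that the single-wavevector quench proposed earlier measures a different correlator. For free fermions, that signal reverses at hole doping $p\simeq0.36$ although the Hall coefficient does not. Finally, we show that experiments containing one pair of phase imprints reproduce the full weak-field Hall response, including its dc limit whenever that exists, with error bounds independent of size and interaction. Every run has zero flux, and no periodic drive is needed to generate a field.

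*Introduction*—The Hall coefficient $R_H$ of a dilute gas is its inverse charge density, so one measurement gives the number of carriers and their sign. This counting fails in doped Mott insulators, where $R_H$ can depart strongly from band theory [1].

Much of the theory of these anomalies rests on two equilibrium quantities. One is the high-frequency Hall constant of Shastry, Shraiman and Singh [2]. The other is the leading term $R_H^{(0)}$ of Auerbach's expansion of the dc coefficient [3], which has been computed for the Hubbard and $t$–$J$ models [4,5]. Recent work emphasizes that Hall transport probes coherent motion around closed loops [6].

Cold atoms can simulate transport in the Hubbard model [7], but Hall measurements have relied on synthetic flux [8]. Skolc *et al.* [9] proposed to avoid the associated heating by measuring second-order response and density skewness at zero field. On a $6\times3$ ladder with $U=10t$, they found that these signals and the Hall coefficient all change sign near $p\approx0.4$. They also treated hard-core bosons in mean-field theory. Their analysis concerns the sign only and gives no identity linking either signal to $R_H$.

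In this work, we give zero-flux protocols for which such identities hold. The first measures $R_H^{(0)}$, and the second measures the complete response linear in the magnetic field. We also evaluate the early-time signal of Ref. [9] exactly. Derivations are given in the Supplementary Information (SI).

Several ingredients have precedents. Bradlyn and Abbamonte expressed second-order density sum rules through nested commutators and evaluated the moment we need for continuum systems [10]; see also Ref. [11]. Three-point density correlations are known to encode Fermi-sea topology [12], and controlled tunneling is an established way to read out coherences [13]. Our second protocol combines the quadrupolar potential pulses of Sørensen, Demler and Lukin [14] with the signed averages used in parameter-shift rules [15].

*Protocols*—We consider
$$
H=K+W,\qquad K=\sum_{ij}h_{ij}T_{ij},\qquad W=U\sum_i n_{i\uparrow}n_{i\downarrow}+\sum_i\epsilon_i n_i, \tag{1}
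$$
where $T_{ij}=\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma}$ and $\epsilon_i$ describes a trap or disorder. We also allow Gutzwiller-projected fermions ($U=\infty$) and hard-core bosons ($T_{ij}=b_i^\dagger b_j$). In these two constrained models the $U$ term is dropped.

Unless stated otherwise, $h_{ij}=-t_x$ or $-t_y$ on the bonds of an open rectangle with $\mathcal V$ sites, and $t=\max(t_x,t_y)$. Time is denoted by $\tau$. We set $\hbar$, the unit-cell area and the charge of an atom to one, so a dilute gas has $R_H=1/n$. The letter $C$ denotes numerical constants independent of the size, state and parameters.

For consecutive hops $k\to j\to i$ with $i\ne k$, let $\mathbf d=\mathbf r_i-\mathbf r_j$, $\mathbf e=\mathbf r_j-\mathbf r_k$ and $\Gamma_{ijk}=[T_{ij},T_{jk}]$. Define
$$
\kappa_{ab}=-\frac1{\mathcal V}\sum_{ij}h_{ij}d_ad_b\langle T_{ij}\rangle,\quad
\chi_H=\frac1{2\mathcal V}\sum_{ijk}h_{ij}h_{jk}(\mathbf d\times\mathbf e)^2\langle\Gamma_{ijk}\rangle,\quad
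R_H^{(0)}=\frac{\chi_H}{\det\kappa}. \tag{2}
$$
On the rectangle, $\kappa$ is diagonal with entries $\kappa_x,\kappa_y$. At finite $U$, $R_H^{(0)}$ is exactly the infinite-frequency Hall coefficient. In the homogeneous square lattice it is Auerbach's leading term for all three models (SI II B).

The first protocol uses period-two superlattices. Let $N_x$, $N_y$ and $N_{xy}$ be the sums of $n_i$ weighted by $(-1)^{x_i}$, $(-1)^{y_i}$ and $(-1)^{x_i+y_i}$. Starting at $\tau=0$, apply
$$
V(\tau)=\xi\,u_x(\tau)N_x+\zeta\,u_y(\tau)N_y,\qquad \xi,\zeta=\pm1. \tag{3}
$$
From density snapshots at time $\tau$, form the stripe and checkerboard imbalances
$$
I_x=\frac{\overline{\xi\langle N_x\rangle}}{\mathcal V},\qquad
I_y=\frac{\overline{\zeta\langle N_y\rangle}}{\mathcal V},\qquad
I_{xy}=\frac{\overline{\xi\zeta\langle N_{xy}\rangle}}{\mathcal V}, \tag{4}
$$
where the bar averages over the four sign choices.

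The second protocol inserts a phase imprint and its inverse, a short time apart, into an ordinary zero-field transport experiment. We specify it after discussing the first.

*2D Fermi-Hubbard model*—Let $\alpha_a(\tau)=\int_0^\tau u_a\,d\tau'$ and $s_a=\int_0^\tau\sin2\alpha_a\,d\tau'$. Take any initial state and any pulse shapes with $0\le\alpha_a\le\pi/2$. For $t\tau\le1$, we prove in SI II A that
$$
|I_a+2\kappa_as_a|\le C\,t\,s_a\Lambda\tau,\qquad
|I_{xy}-4\chi_Hs_xs_y|\le C\,t^2s_xs_y\Lambda\tau, \tag{5}
$$
where $\Lambda=t+|U|+\max_{\langle ij\rangle}|\epsilon_i-\epsilon_j|$. If $\kappa_x\kappa_y\neq0$ and $s_xs_y\ne0$, it follows that
$$
\boxed{\ \frac{I_{xy}}{I_xI_y}=R_H^{(0)}+O(\Lambda\tau)\ } \tag{6}
$$
with an error constant that depends only on $t/\kappa_x$ and $t/\kappa_y$.

The pulse amplitudes and the hopping cancel in this ratio, so they need not be calibrated. The potentials also need not be weak. A static quench gives $I_{xy}\propto\tau^4$, whereas a sudden imprint with $\alpha_a=\pi/4$ gives the larger signal $I_{xy}\simeq4\chi_H\tau^2$.

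Equation (6) has a simple interpretation. If a density $n$ of independent carriers each acquires imbalances $i_x$ and $i_y$, then $I_a=ni_a$ and $I_{xy}=ni_xi_y$, so the ratio is $1/n$. Equation (6) says that this way of counting carriers still agrees with $R_H^{(0)}$ in the presence of interactions.

At finite $U$, $\Gamma_{ijk}=T_{ik}$, and $\chi_H$ is the one-body coherence across a plaquette diagonal. In the constrained models it is a correlated hopping amplitude. For hard-core bosons, $\Gamma_{ijk}=b_i^\dagger(1-2n_j)b_k$. At $\epsilon_i=0$, the equilibrium $R_H^{(0)}$ is therefore odd about half filling, with no mean-field approximation. For $U=\infty$, Eq. (6) measures the quantity computed in Ref. [5], whose high-temperature zero lies at $p=(\sqrt{40}-5)/3\simeq0.44$.

*Second harmonic generation*—We next allow arbitrary real, symmetric hopping, including $t'$ and triangular lattices. Quench on a static potential $\sum_iv_in_i$, starting from a stationary, time-reversal-invariant state. Let $\chi^{(2)}_{i;jk}(\tau)=\partial^2\langle n_i(\tau)\rangle/\partial v_j\partial v_k$ at $v=0$. On any finite open lattice (SI III B),
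$$
\frac1{\mathcal V}\sum_{ijk}\big[(\mathbf r_j-\mathbf r_i)\times(\mathbf r_k-\mathbf r_i)\big]^2\chi^{(2)}_{i;jk}(\tau)=\frac43\chi_H\tau^4+O(\tau^6). \tag{7}
$$
The $f$-sum rule weights the linear response by a squared length. Equation (7) weights the second-order response by a squared area and yields the Hall numerator.

A single wave does not isolate this contribution. Consider the quench $v_i=V_0\cos Qx_i$ of Ref. [9], with $0<Q<\pi/2$. Take nearest-neighbor hopping, finite $U$, and a system periodic and translation invariant along $x$. The part of the density of order $V_0^2$ obeys (SI III C)
$$
\frac1{\mathcal V}\sum_i\cos(2Qx_i)\langle n_i\rangle^{(2)}
=\frac{V_0^2t_x^2\tau^4}{3}\sin^2\!\frac Q2\,\sin^2\!Q\,(3+2\cos Q)\,G_{20}+O(\tau^6). \tag{8}
$$
Here $G_{20}=\mathcal V^{-1}\sum_i\mathrm{Re}\langle T_{i+2\hat x,i}\rangle$. By continuity, $G_{20}$ also fixes the $\tau^3$ second-harmonic current studied in Ref. [9]. This is a coherence along a straight line, whereas $\chi_H$ involves the plaquette diagonal.

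The two can have opposite signs. Take the ground state of the infinite isotropic lattice at $U=0$, with chemical potential $-2tm$ and $0<m<2$. Then (SI III D)
$$
\chi_H=\frac{8t^2m}{\pi^2}(\mathsf K-\mathsf E),\qquad
G_{20}=\frac{2m}{\pi^2}\big[3\mathsf E-(3-2k^2)\mathsf K\big], \tag{9}
$$
where $\mathsf K$ and $\mathsf E$ are complete elliptic integrals with $k^2=1-m^2/4$. The Hall numerator is positive at every hole doping $0<p<1$. In contrast, $G_{20}$ changes sign exactly once, at $p_*\simeq0.36$, and appears hole-like for $p<p_*$. On an infinite three-leg ladder it has a spurious reversal at exactly $p=1/3$.

Both values lie close to the reversal reported at $U=10t$ [9]. This does not contradict those simulations. It shows that a reversal of the single-wave signal is not by itself evidence of a change of carrier type.

*Finite-frequency and dc Hall response*—The dc coefficient can differ substantially from $R_H^{(0)}$, particularly at large finite $U$ [5]. We now reconstruct the full response.

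Consider a Hall experiment of duration $\tau_f$, with any initial state and any driving potential $V(\tau)$. The field enters through
$$
T_{i+\hat x,i}\to e^{i\lambda g(\tau)a_i}\,T_{i+\hat x,i},\qquad
S=\partial_\lambda\langle O(\tau_f)\rangle\big|_{\lambda=0}, \tag{10}
$$
with $|a_i|\le1$, $|g|\le1$ and $|\dot g|\le t$. A profile $a_i$ linear in $y_i$ describes a uniform field with ramp $g$. The observable $O$ is a site density or a transverse bond current. Hall polarizations [8] are sums of such terms.

To obtain $S$, set $\lambda=0$ and divide the experiment into $M$ windows of length $\delta=\tau_f/M$. In each run, choose one window $n$. Apply $e^{-i\Phi}$ at its start and $e^{i\Phi}$ at its end, where
$$
\Phi=\sum_i\phi_in_i,\qquad
\phi_{(x,y)}=\xi\sum_{x'<x}\arcsin a_{(x',y)}+\pi\nu y,\qquad \xi=\pm1,\quad \nu=0,1. \tag{11}
$$
These imprints are on-site potential pulses, so the flux vanishes in every run. Nevertheless,
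$$
\frac14\sum_{\xi,\nu}\xi\,e^{i\Phi}He^{-i\Phi}
=-it_x\sum_ia_i\,(T_{i+\hat x,i}-T_{i,i+\hat x})\equiv P, \tag{12}
$$
which is exactly the operator to which the field couples. A magnetic perturbation is thus a linear combination of pure gauge transformations of $H$, and linear response preserves this combination.

Denote the measured averages by $\langle O\rangle_{n\xi\nu}$. We prove in SI IV that
$$
\boxed{\ \Big|S-\frac14\sum_{n=0}^{M-1}\sum_{\xi,\nu}g(n\delta)\,\xi\,\langle O\rangle_{n\xi\nu}\Big|\le C\|O\|\,t\delta\,(1+t\tau_f)^5\ } \tag{13}
$$
uniformly in the system size, $U$, the state and the drive. In particular, $\delta$ need not be short compared with $1/U$.

As $\delta\to0$, the zero-flux data equal the magnetic signal for every ramp, drive and observation time. They therefore give the weak-field Hall conductivity at every frequency, and its dc limit whenever that limit exists. Each run contains only two imprints, however slow the field ramp being simulated.

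*Discussion*—We have shown that scalar potentials suffice to measure the Hall response quantitatively. Four superlattice settings give $R_H^{(0)}$, and a pair of imprints gives access to the remaining frequency dependence. Comparing the two protocols would test Auerbach's approximation at temperatures beyond the reach of quantum Monte Carlo.

The results have limits. They assume a single-band description during the pulses, and Eq. (6) requires $\tau\ll1/U$ at large finite $U$. The second protocol trades sustained driving for repeated runs. Its cost is polynomial in $\tau_f$ and the inverse accuracy, but our worst-case exponents are large. We have not computed the low-temperature dc Hall sign of the Hubbard model, nor related the skewness of Ref. [9] to it.

---

# Supplementary Information

## I. Hopping algebra and locality

In all three models, $[\sum_lv_ln_l,T_{ij}]=(v_i-v_j)T_{ij}$. Hops on disjoint bonds commute. So do hops with a common origin or destination: at finite $U$ this follows from the canonical algebra, and in the constrained models both products vanish. Hence
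$$
\Big[\sum\beta_{ij}T_{ij},\sum\gamma_{ij}T_{ij}\Big]=\sum_{ijk}(\beta_{ij}\gamma_{jk}-\gamma_{ij}\beta_{jk})\Gamma_{ijk}, \tag{S1}
$$
with the convention $\Gamma_{iji}=\frac12[T_{ij},T_{ji}]=\frac12(n_i-n_j)$.

We use the Lieb–Robinson bound [16] in the following form. Let a time-dependent Hamiltonian consist of on-site terms and nearest-neighbor terms of norm at most $Ct$, all even under fermion parity. Let $A$ and $A'$ be even operators with supports of bounded diameter, a distance $r$ apart. For times in $[0,\tau_f]$,
$$
\|[A(\tau),A'(\tau')]\|\le C\|A\|\|A'\|F(r),\qquad F(r)=\min\{1,e^{Ct\tau_f-r}\}.
$$
The constants do not depend on the on-site terms. Passing to their interaction picture removes them without changing any norm or support.

Let $R=\sum_bR_b$ and $R'=\sum_bR'_b$ be sums of even bond terms of norm at most $Ct$, and set $\ell=1+t\tau_f$. For an even local operator $O$,
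$$
\|[R(\tau_1),O(\tau)]\|\le Ct\ell^2\|O\|,\qquad
\|[R(\tau_1),[R'(\tau_2),O(\tau)]]\|\le Ct^2\ell^4\|O\|. \tag{S2}
$$
The first inequality follows from $\sum_bF\le\sum_b\sqrt F\le C\ell^2$.

For the second, let $r_b$ be the distance from bond $b$ to $O$, and $r_{bb'}$ the distance between bonds. Estimating the inner commutator bounds the $(b,b')$ term by $Ct^2\|O\|F(r_{b'})$. Using the Jacobi identity first bounds it by $Ct^2\|O\|[F(r_b)+F(r_{bb'})]$. The smaller of these is at most their geometric mean, and hence at most
$$
Ct^2\|O\|\sqrt{F(r_{b'})}\,\Big[\sqrt{F(r_b)}+\sqrt{F(r_{bb'})}\Big].
$$
Summing over $b$ and then $b'$ proves (S2).

## II. Crossed superlattice protocol

### A. Density imbalances

Remove $V(\tau)$ by the transformation $\exp[i(\xi\alpha_xN_x+\zeta\alpha_yN_y)]$, which leaves densities unchanged. Let $K_a$ be the hopping along direction $a$, and set $b_a(\tau)=\sin2\alpha_a(\tau)$. The Hamiltonian becomes
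$$
\tilde H=W+\sum_a\cos(2\alpha_a)K_a+\xi b_xP_x+\zeta b_yP_y,\qquad
P_x=-it_x\sum_{(ij)\parallel x}(-1)^{x_i}T_{ij}. \tag{S3}
$$
The sum runs over directed bonds, and $P_y$ is defined analogously. Direct commutation gives
$$
i[P_a,N_a]=2K_a,\qquad
i[P_y,N_{xy}]=-2t_y\sum_{(ij)\parallel y}(-1)^{x_i}T_{ij}.
$$
Now commute the last operator with $iP_x$ using (S1). If the bond $(ij)$ lies along $x$, its endpoints have opposite $x$ parity. If it lies along $y$, they have equal parity, but the term enters (S1) with a minus sign. Every right-angled path thus has coefficient $2t_xt_y$, and
$$
\langle i[P_x,i[P_y,N_{xy}]]\rangle=2t_xt_y\sum_{\mathbf d\perp\mathbf e}\langle\Gamma_{ijk}\rangle=4\mathcal V\chi_H. \tag{S4}
$$
The same holds with $x$ and $y$ exchanged.

Extend (S3) to real $\xi,\zeta\in[-1,1]$. Then, exactly,
$$
I_{xy}=\frac1{4\mathcal V}\int_{-1}^1\!d\xi\int_{-1}^1\!d\zeta\;\partial_\xi\partial_\zeta\langle N_{xy}(\tau)\rangle .
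$$
Duhamel's formula gives
$$
\partial_\xi\partial_\zeta N_{xy}(\tau)=\int_{0<\tau_1<\tau_2<\tau}\!\!\!b_x(\tau_1)b_y(\tau_2)\;i[P_x(\tau_1),i[P_y(\tau_2),N_{xy}(\tau)]]+(x\leftrightarrow y). \tag{S5}
$$
Each local operator $A$ appearing here conserves the particle number in its support, so $\|[\tilde H,A]\|\le C\Lambda\|A\|$. We bring the nested commutator to time zero in three steps:

1. Replace $N_{xy}(\tau)$ by $N_{xy}(\tau_2)$.
2. Move the resulting equal-time inner commutator from $\tau_2$ to $\tau_1$.
3. Move the resulting equal-time double commutator from $\tau_1$ to $0$.

In each step, write the difference as the integral of a time derivative. Applying (S2) to its local terms, with $\ell\le2$, bounds the change by $C\mathcal Vt^2\Lambda\tau$.

The remaining expectation value is (S4). Since $b_a\ge0$ and the two time orderings integrate to $s_xs_y$, the second bound in Eq. (5) follows. The first follows in the same way from
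$$
\partial_\xi N_x(\tau)=\int_0^\tau b_x(\tau_1)\,i[P_x(\tau_1),N_x(\tau)]\,d\tau_1
$$
and $\langle K_x\rangle=-\mathcal V\kappa_x$.

### B. Relation to the Hall coefficient

We verify that Eq. (2) agrees with the definitions of Refs. [2,3,5]. Let $\Pi_a=\sum_ir_{i,a}n_i$ and $j_a=i[H,\Pi_a]$. In a Gibbs state with field $B$,
$$
\sigma_{ab}(\omega)=\int_0^\infty e^{i\omega\tau}\varphi_{ab}(\tau)\,d\tau,\qquad
\varphi_{ab}(\tau)=\frac i{\mathcal V}\langle[j_a(\tau),\Pi_b]\rangle .
$$
Here $\varphi_{ab}(0)=\kappa_{ab}$ at $B=0$, and stationarity gives $\dot\varphi_{xy}(0)=-i\langle[j_x,j_y]\rangle/\mathcal V$. The coefficient $R_H(\omega)=\partial_B(\sigma_{xy}-\sigma_{yx})/(2\det\sigma)$ therefore tends to $\partial_B\dot\varphi_{xy}(0)/\det\kappa$ at high frequency.

Let $\theta_{ij}$ be the straight-line Peierls phase, so that $\theta_{ij}+\theta_{jk}=\theta_{ik}-B(\mathbf d\times\mathbf e)/2$. At finite $U$, Eq. (S1) gives
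$$
[j_x,j_y]=-\sum_{ijk}h_{ij}h_{jk}(\mathbf d\times\mathbf e)\,e^{i\theta_{ij}+i\theta_{jk}}T_{ik}.
$$
Pair each bent path with the path obtained by exchanging $\mathbf d$ and $\mathbf e$. This is possible on the rectangle, and in the bulk of any Bravais lattice. We obtain
$$
-i[j_x,j_y]=\sum_{ijk}h_{ij}h_{jk}(\mathbf d\times\mathbf e)\sin\!\Big(\frac B2\,\mathbf d\times\mathbf e\Big)e^{i\theta_{ik}}T_{ik}.
$$
The sine already supplies one power of $B$, so the expectation value may be taken at zero field. Thus $R_H(\infty)=\chi_H/\det\kappa$.

Auerbach's numerator is $\chi_{\rm cmc}=-2\,\mathrm{Re}\langle[\Pi_y,[\mathcal M,j_x]]\rangle/\mathcal V$ [5], with magnetization $\mathcal M=-\frac i2\sum h_{ij}(\mathbf r_j\times\mathbf d)T_{ij}$. For all three models, (S1) yields
$$
[\Pi_y,[\mathcal M,j_x]]=\frac12\sum_{ijk}h_{ij}h_{jk}\,x_j(\mathbf d\times\mathbf e)(d_y+e_y)\Gamma_{ijk}.
$$
Paired paths have equal $\mathrm{Re}\langle\Gamma\rangle$. This is automatic at finite $U$. In the constrained models it follows from inversion symmetry about the plaquette center and $\Gamma_{kji}=\Gamma_{ijk}^\dagger$.

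Pairing therefore replaces $x_j$ by $(e_x-d_x)/2$. For every right-angled path, $(e_x-d_x)(\mathbf d\times\mathbf e)(d_y+e_y)=-1$. Hence $\chi_{\rm cmc}=\chi_H$.

## III. Second-order response to a static quench

### A. Early-time expansion

Let $V=\sum v_in_i$ be the perturbation and $Z=\sum z_in_i$ the observable. Write $\mathcal L=[H,\cdot\,]$ and $\mathcal D=[V,\cdot\,]$, and let $v_{ij}=v_i-v_j$ and $z_{ij}=z_i-z_j$. Then
$$
\langle Z(\tau)\rangle=\sum_l\frac{(i\tau)^l}{l!}\langle(\mathcal L+\mathcal D)^lZ\rangle .
$$
Odd powers vanish by time reversal. Moreover, $\mathcal DZ=0$, and $\langle\mathcal LA\rangle=0$ for every $A$ by stationarity. The $\tau^2$ term is therefore linear in $V$.

Set $X=\mathcal LZ=-\sum h_{ij}z_{ij}T_{ij}$. The quadratic part of the $\tau^4$ term is $\langle\mathcal D\mathcal L\mathcal DX+\mathcal D^2\mathcal LX\rangle/24$. Since $\mathcal DW=0$, the Leibniz rule gives
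$$
\mathcal D\mathcal L\mathcal DX+\mathcal D^2\mathcal LX=3[\mathcal DK,\mathcal DX]+[\mathcal D^2K,X]+2\mathcal L\mathcal D^2X .
$$
The last term has zero average, so the interaction enters only through the state. Applying (S1),
$$
\langle Z(\tau)\rangle^{(2)}=\frac{\tau^4}{24}\sum_{ijk}h_{ij}h_{jk}w_{ijk}\langle\Gamma_{ijk}\rangle+O(\tau^6), \tag{S6}
$$
where
$$
w_{ijk}=3v_{ij}v_{jk}(z_{ij}-z_{jk})+z_{ij}v_{jk}^2-z_{jk}v_{ij}^2 .
$$

### B. Area sum rule

The area weight in Eq. (7) vanishes unless its three sites are distinct. The monomials of $w_{ijk}$ with this property are
$$
z_iv_jv_k+z_kv_iv_j+6z_jv_iv_k .
$$
Each has weight $(\mathbf d\times\mathbf e)^2$ and is counted twice, once for each ordering of the two derivatives. The left side of Eq. (7) is therefore
$$
\frac{16\tau^4}{24\mathcal V}\sum_{ijk}h_{ij}h_{jk}(\mathbf d\times\mathbf e)^2\langle\Gamma_{ijk}\rangle=\frac43\chi_H\tau^4
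$$
up to $O(\tau^6)$.

### C. Single wavevector

If $v$ and $z$ depend only on $x$, then $w_{ijk}$ vanishes unless both hops lie along $x$. Returning paths do not contribute, because $\langle n_i\rangle=\langle n_j\rangle$ on such bonds. For a straight path with $v=e^{iQx}$ and $z=e^{-2iQx}$, substitution gives
$$
w=16\sin^2(Q/2)\sin^2\!Q\,(3+2\cos Q).
$$
For $v=V_0\cos Qx$ and $z=\cos2Qx$ with $0<Q<\pi/2$, the sum over $x$ selects this term and its conjugate, each with weight $V_0^2/8$. The two directions of the path have equal $w$ and together supply $2G_{20}$. Equation (S6) then gives Eq. (8).

### D. Noninteracting fermions

Define
$$
\langle\!\langle f\rangle\!\rangle=\int\frac{d^2q}{4\pi^2}\,f\,\delta(\cos q_x+\cos q_y-m).
$$
With $q_{x,y}=u\pm u'$, the Fermi surface is $2\cos u\cos u'=m$, and $\cos q_x\cos q_y=\cos^2u+\cos^2u'-1$. Integrating over $u'$ leaves the measure $du/(2\pi^2\sqrt{k^2-\sin^2u})$. The substitution $\sin u=k\sin\vartheta$ gives $\pi^2\langle\!\langle1\rangle\!\rangle=\mathsf K$ and $\pi^2\langle\!\langle\cos^2u\rangle\!\rangle=\mathsf E$. Hence
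$$
\pi^2\langle\!\langle\cos q_x\cos q_y\rangle\!\rangle=2\mathsf E-\mathsf K,\qquad
\pi^2\langle\!\langle\cos2q_x\rangle\!\rangle=(m^2+1)\mathsf K-4\mathsf E .
$$
The second identity uses $m^2=1+\frac12(\cos2q_x+\cos2q_y)+2\cos q_x\cos q_y$ on the Fermi surface.

Including spin,
$$
\chi_H=8t^2\int_m^2\langle\!\langle\cos q_x\cos q_y\rangle\!\rangle\,dm',\qquad
G_{20}=2\int_m^2\langle\!\langle\cos2q_x\rangle\!\rangle\,dm'.
$$
The standard derivatives of $\mathsf K$ and $\mathsf E$ imply
$$
\partial_m[m(\mathsf K-\mathsf E)]=\mathsf K-2\mathsf E,\qquad
\partial_m[mk^2\mathsf K]=(1-m^2/2)\mathsf K-\mathsf E .
$$
Both bracketed functions vanish at $m=2$, which gives Eq. (9). Since $\mathsf K>\mathsf E$, we have $\chi_H>0$.

The power series of the elliptic integrals gives
$$
\frac{3\mathsf E-(3-2k^2)\mathsf K}{k^2}=\frac\pi2\sum_{l\ge0}\frac{1-2l}{2l+2}\left[\frac1{4^l}\binom{2l}{l}\right]^2k^{2l}.
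$$
Only the constant term is positive. The function therefore decreases strictly from $\pi/4$ at $k=0$ to $-\infty$ at $k=1$, and has exactly one zero. The logarithmic expansions of $\mathsf K$ and $\mathsf E$ near $k=1$ locate it at $m_*\simeq0.458$. The corresponding doping is $p_*=(2/\pi^2)\int_0^{m_*}\mathsf K\,dm\simeq0.36$.

The three-leg ladder has bands $-2t\cos q+\{-\sqrt2\,t,\,0,\,\sqrt2\,t\}$. At chemical potential $-t/\sqrt2$, only the lowest two are occupied. Their Fermi momenta satisfy $q_1+q_2=\pi$, so $p=1/3$. The coherence
$$
G_{20}\propto\sin(q_1+q_2)\cos(q_1-q_2)
$$
changes sign there, while $\chi_H\propto\sin q_1$ remains positive.

## IV. Phase-imprint protocol

### A. Reconstruction and error bound

Between the imprints, the evolution is generated by $e^{i\Phi}He^{-i\Phi}+V(\tau)$. Conjugation multiplies $T_{ij}$ by $e^{i(\phi_i-\phi_j)}$, with three consequences:

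- Each $y$ bond acquires a factor $(-1)^\nu$ and cancels in the sum over $\nu$.
- The term $W$ is unchanged and cancels in the signed sum over $\xi$.
- The hop $T_{i+\hat x,i}$ acquires the factor $e^{i\xi\arcsin a_i}$, whose part odd in $\xi$ is $i\xi a_i$.

This proves Eq. (12).

Fix $(n,\xi,\nu)$ and put $R=e^{i\Phi}Ke^{-i\Phi}-K$. Let $f(\gamma)$ be the final expectation of $O$ when $\gamma R$ is added to the Hamiltonian during window $n$. Then $f(0)$ is the result without imprints, and $f(1)=\langle O\rangle_{n\xi\nu}$.

For $0\le\gamma\le1$, every hopping amplitude has modulus at most $t$, so (S2) applies. Duhamel's formula expresses $f''$ as twice a time-ordered double commutator integrated over the window. Hence $|f''|\le C(t\delta)^2\ell^4\|O\|$. Taylor's theorem and Eq. (12) give
$$
\left|\frac14\sum_{\xi,\nu}\xi\langle O\rangle_{n\xi\nu}-i\int_{n\delta}^{(n+1)\delta}\!\langle[P(\tau),O(\tau_f)]\rangle\,d\tau\right|\le C(t\delta)^2\ell^4\|O\|, \tag{S7}
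$$
where operators in the integral evolve with $H+V(\tau)$.

The Kubo formula for the magnetic experiment is
$$
S=i\int_0^{\tau_f}g(\tau)\langle[P(\tau),O(\tau_f)]\rangle\,d\tau .
$$
By (S2) and $|\dot g|\le t$, replacing $g$ by its value at the start of each window costs at most $Ct\delta\ell^3\|O\|$. Summing (S7) over the $\tau_f/\delta$ windows costs at most $Ct\delta\ell^5\|O\|$. This proves Eq. (13).

### B. Experimental considerations

*Pulse duration.* Suppose each imprint lasts a time $\delta_p\le\delta$. In the moving frame, the Hamiltonian differs from the ideal one only by bond terms acting for a time $2\delta_p$. By (S2), the additional error in Eq. (13) is at most $C(\delta_p/\delta)\ell^3\|O\|$.

*Number of runs.* Draw $(n,\xi,\nu)$ uniformly and multiply the measured outcome by $M\xi g(n\delta)$. This estimator is unbiased for the sum in Eq. (13) and is bounded by $M\|O\|$. Accuracy $\varepsilon\|O\|$ is reached with $M=O(\ell^6/\varepsilon)$ and $O(\ell^{12}/\varepsilon^4)$ runs, independently of the system size and $U$.

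*Equilibrium in the field.* Switching on the field as $e^{\eta\tau}$ changes the Gibbs state at first order by
$$
\delta\rho_{rs}=\lambda P_{rs}\,\frac{\rho_r-\rho_s}{E_r-E_s-i\eta}.
$$
As $\eta\to0$, this agrees with the Gibbs state in the field whenever $P$ vanishes within each energy eigenspace. For nondegenerate levels that is automatic, because the eigenvectors can be chosen real and $P$ is imaginary. Otherwise, the protocol gives the adiabatic response of the isolated system.

*Other lattices.* For any bond $(i,j)$ of any hopping graph, choose $\phi_i=\pi\nu+\xi\pi/2$ and $\phi_j=\pi\nu$, with all other phases zero. Other bonds touching $i$ or $j$ cancel in the sum over $\nu$, and the remaining terms cancel in the signed sum over $\xi$. The average in Eq. (12) is then $ih_{ij}(T_{ij}-T_{ji})$. Summing over bonds produces any magnetic coupling, so the reconstruction as $\delta\to0$ extends to $t'$ hopping and periodic geometries.
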